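# Graph Containment on Monotone Classes: A Dichotomy via Enlarged "H"-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph class is monotone if it is closed under taking subgraphs. The classification of Subgraph Isomorphism on such classes was incomplete even for a single forbidden subgraph $H$, where the cases $H=P_5$ and $H=2P_5$ were open. We prove that both cases are NP-complete, and we classify the problem on *every* monotone class. Let $\mathbb H_\ell(k,k)$ be a path of length $\ell$ with $k$ leaves attached to each end. The problem is NP-complete if the class contains all paths, or if for some $\ell\ge1$ it contains the disjoint union of $k$ copies of $\mathbb H_\ell(k,k)$ for every $k$. Otherwise it reduces to Bipartite Exact Matching and thus lies in RP. The same dichotomy holds for Minor Containment and Topological Minor Containment. It also holds for Induced Subgraph Isomorphism, with $\ell\ge2$ in place of $\ell\ge1$. Finally, we show that all the randomised cases are in P if and only if Bipartite Exact Matching is in P.

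## 1 Introduction

We study the problem of finding one graph inside another when the input comes from a restricted class. A class of graphs is *monotone* if it contains every subgraph of each of its members. For a set $\mathcal H$ of graphs, a graph is *$\mathcal H$-subgraph-free* if none of its subgraphs is isomorphic to a member of $\mathcal H$. The monotone classes are exactly the classes of $\mathcal H$-subgraph-free graphs, where $\mathcal H$ may be infinite. We write $P_t$ for the path on $t$ vertices and $kH$ for the disjoint union of $k$ copies of $H$. A *linear forest* is a disjoint union of paths.

**Context.** Johnson et al. [8] classified a large family of problems on $\mathcal H$-subgraph-free graphs for finite $\mathcal H$. Their framework requires a problem to be

- (C1) easy on classes of bounded treewidth;
- (C2) hard on graphs of maximum degree $3$; and
- (C3) still hard after the edges of such graphs are subdivided.

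Problems that violate a condition need separate treatment. Lozin et al. [9] studied four problems that violate C3, and there is recent work on Colouring [3] and Steiner Forest [4].

Subgraph Isomorphism violates C1, since it is NP-complete on linear forests [5]. Matoušek and Thomas [10] studied it, along with related containment problems, on graphs of bounded treewidth. Jansen and Marx [7] studied it when only the graph to be found is restricted. The work closest to ours is that of Bodlaender et al. [1]. They phrase their result for an excluded minor, which leads to the same case distinction.

**Theorem 1 ([1]).** *Subgraph Isomorphism on $H$-subgraph-free graphs is in RP if $H$ is a linear forest whose components have at most four vertices. It is NP-complete if $H$ is not a linear forest, or if $H$ contains $P_6$ or $3P_5$ as a subgraph.*

They reduced all remaining cases to $H=P_5$ and $H=2P_5$, and left these two open.

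**Our Focus.** We settle these cases as part of a broader question:

*On which monotone classes is Subgraph Isomorphism tractable?*

**Why the Graphs $\mathbb H_\ell(a,b)$.** For $\ell,a,b\geq1$, let $\mathbb H_\ell(a,b)$ consist of a path of length $\ell$, called the *middle path*, with $a$ leaves attached to one end and $b$ leaves attached to the other. Then $\mathbb H_\ell=\mathbb H_\ell(2,2)$ is the "H"-graph with its middle edge subdivided $\ell-1$ times.

Lozin et al. [9] use the graphs $\mathbb H_\ell$ in two ways. Forbidding them limits how vertices of large degree can be connected, which leads to algorithms. Subdividing only selected edges of a gadget controls which of them occur, which leads to hardness results. For containment problems these graphs play similar roles, once we allow many leaves and many copies. We call a monotone class *$\ell$-rich* if it contains $k\mathbb H_\ell(k,k)$ for every $k\ge1$.

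**Our Testbed Problems.** Each problem takes a *pattern* $F$ and a *host* $G$ as input.

- *Subgraph Isomorphism* asks if $F$ is isomorphic to a subgraph of $G$.
- *Induced Subgraph Isomorphism* asks if $F$ is isomorphic to an induced subgraph of $G$.
- *Topological Minor Containment* asks if a subdivision of $F$ is isomorphic to a subgraph of $G$.
- *Minor Containment* asks if $F$ can be obtained from a subgraph of $G$ by contracting edges.

All four are in NP. Our algorithms for a class $\mathcal G$ assume only that $G\in\mathcal G$, and our hardness results hold with $F,G\in\mathcal G$.

We also need *Bipartite Exact Matching* [12]. Given an integer $k$ and a bipartite graph with red and blue edges, it asks for a perfect matching with exactly $k$ red edges. This problem is in RP [11].

**Our Results.** In Section 2 we classify Subgraph Isomorphism. The main new ingredient is an NP-hardness reduction in which every component of the host is of the form $\mathbb H_\ell(a,b)$. For $\ell=1$ such hosts contain no $P_5$. Our algorithm extends the scheme of guessing, counting component types and exact matching that Bodlaender et al. [1] used for the positive part of Theorem 1. Sections 3 and 4 treat the other three problems, and Section 5 concerns randomisation. Statements marked ♠ are proved in the appendix.

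**Theorem 2.** *Let $\mathcal G$ be a monotone class. Subgraph Isomorphism, Topological Minor Containment and Minor Containment are NP-complete on $\mathcal G$ if $\mathcal G$ contains all paths or is $\ell$-rich for some $\ell\ge1$. Otherwise they reduce in polynomial time to Bipartite Exact Matching and are in RP.*

**Theorem 3.** *Let $\mathcal G$ be a monotone class. Induced Subgraph Isomorphism is NP-complete on $\mathcal G$ if $\mathcal G$ contains all paths or is $\ell$-rich for some $\ell\ge2$. Otherwise it reduces in polynomial time to Bipartite Exact Matching and is in RP.*

In particular, these theorems cover all minor-closed classes. Their first consequence completes Theorem 1. The second shows that each graph $\mathbb H_\ell$ matters individually.

**Corollary 4 (♠).** *On $H$-subgraph-free graphs, the three problems of Theorem 2 are in RP if $H$ is a linear forest whose components have at most four vertices, and are NP-complete otherwise. The same holds for Induced Subgraph Isomorphism with "five" in place of "four".*

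**Corollary 5 (♠).** *Let $t\ge5$, let $I$ be a set of positive integers, and let $\mathcal H=\{P_t\}\cup\{\mathbb H_i:i\in I\}$. Subgraph Isomorphism on $\mathcal H$-subgraph-free graphs is in RP if $\{1,\dots,t-4\}\subseteq I$, and is NP-complete otherwise.*

Our algorithms are randomised only through Bipartite Exact Matching. This dependence cannot be avoided.

**Theorem 6.** *Subgraph Isomorphism on $7P_4$-subgraph-free graphs is polynomial-time equivalent to Bipartite Exact Matching.*

A deterministic polynomial-time algorithm for Bipartite Exact Matching has been announced in a preprint [2]. We have not verified it and do not use it. Any such algorithm replaces RP by P in all the statements above. We list open problems in Section 6.

## 2 Subgraph Isomorphism

An *embedding* of $F$ in $G$ is an injection $V(F)\to V(G)$ that maps edges to edges. We start with the hardness results, the first of which is standard.

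**Lemma 7 (♠).** *All four problems are NP-complete on every monotone class that contains all paths.*

**Theorem 8.** *For every $\ell\ge1$, Subgraph Isomorphism is NP-complete on every $\ell$-rich monotone class.*

*Proof.* Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_n$ and non-empty clauses $C_1,\dots,C_m$. We assume that every variable has two positive occurrences and one negative occurrence, and that these lie in three different clauses. Satisfiability remains NP-complete under this restriction (see Appendix A).

For positive integers $p$ and $q$, write
$$\langle p,q\rangle=\mathbb H_\ell(3p,3q)\qquad\text{and}\qquad\langle p\rangle=K_{1,3p}.$$
The two ends of the middle path of $\langle p,q\rangle$ are *hubs* of *weights* $p$ and $q$. The centre of $\langle p\rangle$ is a hub of weight $p$. A hub of weight $p$ has degree $3p$ or $3p+1$, and every other vertex has degree at most $2$.

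We divide the weights into intervals, called *blocks*. The block of $x_i$ is $\{3i-2,3i-1,3i\}$. The block of $C_j$ is $\{\gamma_j,\gamma_j+1\}$, where $\gamma_j=3n+2j-1$.

For each occurrence $o$ of a variable $x_i$ in a clause $C_j$, we give the pattern $F$ one component $F_o$ and the host $G$ two components $G_o^+$ and $G_o^-$, as follows.

| occurrence $o$ | $F_o$ | $G_o^+$ | $G_o^-$ |
|---|---|---|---|
| first positive | $\langle 3i-2,\gamma_j\rangle$ | $\langle 3i-1,\gamma_j\rangle$ | $\langle 3i-2,\gamma_j+1\rangle$ |
| second positive | $\langle 3i-1,\gamma_j\rangle$ | $\langle 3i,\gamma_j\rangle$ | $\langle 3i-1,\gamma_j+1\rangle$ |
| negative | $\langle 3i-2,\gamma_j\rangle$ | $\langle 3i,\gamma_j\rangle$ | $\langle 3i-2,\gamma_j+1\rangle$ |

The host has no other components. We add the following stars to $F$:

- for each variable $x_i$, the stars $\langle3i-2\rangle$, $\langle3i-1\rangle$ and $\langle3i\rangle$;
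- for each clause $C_j$ with $s$ literals, one star $\langle\gamma_j+1\rangle$ and $s-1$ stars $\langle\gamma_j\rangle$.

Both graphs have polynomial size. Both are subgraphs of $k\mathbb H_\ell(k,k)$ for large $k$, so they belong to the class.

In the block of $x_i$, the host has two hubs of each of the three weights, and the pattern has six hubs. In the block of a clause with $s$ literals, the host has $s$ hubs of each of the two weights, and the pattern has $2s$ hubs. Hence:

$(\star)$ *In every block, $F$ and $G$ have the same number of hubs.*

**Claim 8.1.** *If $\varphi$ is satisfiable, then $F$ is isomorphic to a subgraph of $G$. If $\ell\ge2$, then this subgraph can be chosen to be induced.*

*Proof of the claim.* Fix a satisfying assignment. Place $F_o$ in $G_o^+$ if the literal of $o$ is true, and in $G_o^-$ otherwise, with middle path mapped to middle path. Call a hub of $G$ *free* if its component has not been used.

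If $x_i$ is true, then the free hubs in its block have weights $3i-2$, $3i-1$ and $3i$, in the order of the rows of the table. If $x_i$ is false, then they have weights $3i-1$, $3i$ and $3i-2$. In both cases we can centre the three stars of $x_i$ at these hubs.

Each true literal of $C_j$ leaves a free hub of weight $\gamma_j+1$, and each false literal leaves one of weight $\gamma_j$. At least one literal is true, so we can centre the stars of $C_j$ at these hubs.

Each star uses only its hub and leaves attached to that hub. The stars are therefore disjoint. If $\ell\ge2$, then no edge joins two of them, and the copy of $F$ is induced. ◇

An injection $\pi$ from the hubs of $F$ to the hubs of $G$ is *good* if it never decreases a weight and it maps hubs in a common component to hubs in a common component.

**Claim 8.2.** *If a good injection exists, then $\varphi$ is satisfiable.*

*Proof of the claim.* Let $\pi$ be good, and consider any block. The hubs of $F$ in this block or a higher one are mapped to hubs of $G$ in this block or a higher one. By $(\star)$ they use all these hubs. As this holds for every block, $\pi$ preserves blocks.

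Let $o$ be an occurrence of $x_i$ in $C_j$. The only components of $G$ with one hub in the block of $x_i$ and one in the block of $C_j$ are $G_o^+$ and $G_o^-$. So the hubs of $F_o$ are mapped to the hubs of one of these two components. Call $o$ *selected* if that component is $G_o^+$.

Every clause $C_j$ has a selected occurrence. Otherwise the components $F_o$ use all hubs of weight $\gamma_j+1$, and none remains for the star $\langle\gamma_j+1\rangle$.

Now suppose that the negative occurrence of $x_i$ is selected, so that it uses a hub of weight $3i$.

- If the second positive occurrence is also selected, then both hubs of weight $3i$ are used. None remains for the star $\langle 3i\rangle$.
- If the first positive occurrence is also selected, then it uses a hub of weight $3i-1$. The second positive occurrence always uses a hub of weight $3i-1$ or $3i$. So only one of the four hubs with these weights remains for the two stars $\langle3i-1\rangle$ and $\langle3i\rangle$.

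Both cases are impossible. We set $x_i$ to false if its negative occurrence is selected, and to true otherwise. Then every selected literal is true, so $\varphi$ is satisfied. ◇

An embedding of $F$ in $G$ maps a hub of weight $p$ to a vertex of degree at least $3p\ge3$. That vertex is a hub of some weight $p'$ with $3p\le3p'+1$, so $p\le p'$. An embedding also maps each component into a component. Hence it restricts to a good injection, and the two claims prove the theorem. ∎

We now turn to the algorithm. The next lemma describes the classes to which Lemma 7 and Theorem 8 do not apply. The case $\ell_0=2$ is needed in Section 3.

**Lemma 9.** *Let $\ell_0\in\{1,2\}$. Let $\mathcal G$ be a monotone class with $P_t\notin\mathcal G$ that is not $\ell$-rich for any $\ell\ge\ell_0$. There is a constant $c$ such that, given $G\in\mathcal G$, we can find in polynomial time disjoint sets $X,Y\subseteq V(G)$ with the following properties:*

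1. *$|X|\le c$;*
2. *every component of $G-(X\cup Y)$ has at most $c$ vertices;*
3. *no path of length at least $\ell_0$ in $G-X$ has both ends in $Y$.*

*Proof.* As $\mathcal G$ is monotone, $G$ is $P_t$-subgraph-free. For the same reason there is a constant $k\geq 1$ such that no graph in $\mathcal G$ contains $k\mathbb H_\ell(k,k)$ as a subgraph for any $\ell$ with $\ell_0\le\ell\le t$.

For each such $\ell$, greedily find a maximal family of vertex-disjoint copies of $\mathbb H_\ell(k,k)$ in $G$. This takes polynomial time, since the copies have constant size. Each family has fewer than $k$ members. Let $X$ be the union of the vertex sets of all these copies. Then $|X|\le tk(2k+t+1)$, and $G-X$ contains no $\mathbb H_\ell(k,k)$ with $\ell_0\le\ell\le t$.

Let $\Delta=2k+t$, and let $Y$ be the set of vertices of degree at least $\Delta$ in $G-X$. Suppose that a path of length $\ell\ge\ell_0$ in $G-X$ has both ends in $Y$. It has fewer than $t$ vertices, so each end has at least $2k$ neighbours in $G-X$ outside the path. We can choose $k$ of them for one end and $k$ others for the other end. This gives an $\mathbb H_\ell(k,k)$ in $G-X$, a contradiction.

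Finally, a component of $G-(X\cup Y)$ has maximum degree less than $\Delta$ and diameter less than $t$. Hence it has at most $\Delta^t$ vertices. ∎

A *rooted pair* $(F,G,R)$ consists of graphs $F$ and $G$ with a common set $R$ of vertices, the *roots*, such that $F[R]$ is a subgraph of $G[R]$. It is *positive* if some embedding of $F$ in $G$ fixes every root. A family $\mathcal A$ of components of $F-R$ *fits* a component $D$ of $G-R$ if the rooted pair
$$\bigl(F[R\cup V(\mathcal A)],\;G[R\cup V(D)],\;R\bigr)$$
is positive. The empty family fits every component.

The algorithm depends on the containment relation only through the next two lemmas. We will prove them again for the other relations in Sections 3 and 4.

**Lemma 10.** *A rooted pair $(F,G,R)$ is positive if and only if the components of $F-R$ can be distributed over the components of $G-R$ so that each component receives a family that fits it. Moreover, if $\mathcal A$ fits $D$, then $D$ contains pairwise disjoint connected sets $U_Q$, for $Q\in\mathcal A$, with $|U_Q|\ge|V(Q)|$.*

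*Proof.* An embedding that fixes $R$ maps each component $Q$ of $F-R$ onto a connected set $U_Q$ inside one component of $G-R$. This gives both the distribution and the last statement. Conversely, the embeddings for different components of $G-R$ agree on $R$ and have disjoint images outside $R$. Their union is an embedding of $F$. ∎

**Lemma 11.** *Fix $c$ and $t$. Let $(F,G,R)$ be a rooted pair in which $G$ is $P_t$-subgraph-free, and let $X\subseteq V(G)$ satisfy $|R\cup X|\le c$. In polynomial time we can list rooted pairs $(F,G',R')$ such that:*

1. *$|R'|\le2c$ and $G'$ is $P_t$-subgraph-free;*
2. *$G'-R'$ is an induced subgraph of $G-(R\cup X)$;*
3. *$(F,G,R)$ is positive if and only if some listed pair is positive.*

*Proof.* Try every set $R'$ with $R\subseteq R'\subseteq V(F)$ and $|R'|\le c$, and every embedding of $F[R']$ in $G$ that fixes $R$. Obtain $G'$ by deleting the vertices of $X$ outside the image and naming each vertex of the image after its preimage. Properties 1 and 2 hold, and a positive listed pair gives an embedding of $F$ in $G$ that fixes $R$. Conversely, given such an embedding, restrict it to the preimage $R'$ of $R\cup X$. This choice gives a positive listed pair. ∎

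Two components $Q$ and $Q'$ of $F-R$ have the same *type* if some isomorphism from $F[R\cup V(Q)]$ to $F[R\cup V(Q')]$ fixes every root. Whether a family fits a component depends only on how many members of each type it has. If $|R|$ is bounded, then components of bounded size have boundedly many types.

The next lemma is a rooted form of the tractability of Subgraph Isomorphism for bounded vertex integrity [1]; see also [6].

**Lemma 12.** *Fix $c$ and $t$. Suppose we are given a rooted pair $(F,G,R)$ in which $G$ is $P_t$-subgraph-free, and a set $Y\subseteq V(G)$ such that $|R\cup Y|\le c$ and every component of $G-(R\cup Y)$ has at most $c$ vertices. Then we can decide in deterministic polynomial time whether the pair is positive.*

*Proof.* Apply Lemma 11 to $Y$, and consider a listed pair $(F,G',R')$. Every component of $G'-R'$ has at most $c$ vertices. By Lemma 10, a family that fits such a component has at most $c$ vertices in total.

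We therefore reject the pair if a component of $F-R'$ has more than $c$ vertices. Otherwise there is a constant number $\tau$ of types. Let $b\in\mathbb N^\tau$ count the components of $F-R'$ of each type.

For each component of $G'-R'$, find by brute force the count vectors of the families that fit it. By Lemma 10, the pair is positive if and only if we can choose one vector for each component so that the chosen vectors sum to $b$. We decide this by processing the components in turn and storing all partial sums that are at most $b$. There are at most $(|V(F)|+1)^\tau$ of these. ∎

**Theorem 13.** *Let $\mathcal G$ be a monotone class that omits some path and is not $\ell$-rich for any $\ell\ge1$. Then Subgraph Isomorphism on $\mathcal G$ reduces in polynomial time to Bipartite Exact Matching and is in RP.*

*Proof.* Take $c$, $X$ and $Y$ from Lemma 9 with $\ell_0=1$. Each component of $G-X$ contains at most one vertex of $Y$. Apply Lemma 11 to $(F,G,\emptyset)$ and $X$, and consider a listed pair $(F,G',R')$.

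Let $D_1,\dots,D_r$ be the components of $G'-R'$. Each $D_j$ contains at most one vertex of $Y$, and every component of $D_j-Y$ has at most $c$ vertices. Call a component of $F-R'$ *large* if it has more than $c$ vertices, and *small* otherwise.

**Claim 13.1.** *A family that fits $D_j$ has at most one large member.*

*Proof of the claim.* If $Q$ is large, then the connected set $U_Q$ of Lemma 10 contains a vertex of $Y$. These sets are pairwise disjoint. ◇

Let $Q_1,\dots,Q_p$ be the large components. If $p>r$, the pair is not positive. If $r=0$, it is positive exactly when $V(F)=R'$. Otherwise, let $Q_{p+1},\dots,Q_r$ be empty placeholders. The small components have a constant number $\tau$ of types. Let $b\in\mathbb N^\tau$ be their count vector.

For $i,j\in\{1,\dots,r\}$ and $z\in\mathbb N^\tau$ with $z\le b$, call $(i,j,z)$ *feasible* if $Q_i$, together with $z_a$ small components of each type $a$, fits $D_j$. There are polynomially many triples. We test each one by Lemma 12, using the set $Y\cap V(D_j)$ and the constant $2c+2$.

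Form a bipartite multigraph whose two sides are copies of $\{1,\dots,r\}$. Each feasible triple $(i,j,z)$ gives an edge from $i$ on the left to $j$ on the right, labelled $z$. By Lemma 10 and Claim 13.1, the pair is positive if and only if some perfect matching has labels that sum to $b$.

Let $M=r|V(F)|+1$, and give an edge labelled $z$ the weight
$$w(z)=\sum_{a=1}^{\tau}z_aM^{a-1}.$$
Every coordinate of a sum of $r$ labels is less than $M$. So the labels of a perfect matching sum to $b$ if and only if its weight is $w(b)$. All weights are polynomially bounded, since $\tau$ is constant.

Replace each edge of weight $w$ by a path of length $2w+3$. Colour $w$ of the odd-numbered edges of this path red, and colour its other edges blue. The new graph is simple and bipartite. On each path, a perfect matching contains either all the odd-numbered edges or all the even-numbered edges. The first case corresponds to using the original edge. Hence the pair is positive if and only if the new graph has a perfect matching with exactly $w(b)$ red edges.

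We accept if some listed pair is positive. This is a disjunction of polynomially many instances of Bipartite Exact Matching, so the problem is in RP by [11]. ∎

Lemma 7 and Theorems 8 and 13 prove Theorem 2 for Subgraph Isomorphism.

## 3 Induced Subgraph Isomorphism

Here the boundary moves, because two adjacent hubs can no longer serve two different components of the pattern.

*Proof of Theorem 3.* If $\mathcal G$ contains all paths, we apply Lemma 7. Suppose that $\mathcal G$ is $\ell$-rich for some $\ell\ge2$, and use the construction of Theorem 8. If $\varphi$ is satisfiable, then Claim 8.1 gives an induced copy of $F$. Conversely, any copy of $F$ gives a good injection, so $\varphi$ is satisfiable by Claim 8.2.

For the remaining classes, we require that $F[R]=G[R]$ in a rooted pair, and that embeddings also map non-edges to non-edges.

The proof of Lemma 11 is unchanged. In Lemma 10, the union of the embeddings is induced, because no edge joins two components of $G-R$. Moreover, no edge joins two of the sets $U_Q$. Lemma 12 follows as before.

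Apply Lemma 9 with $\ell_0=2$. Any two vertices of $Y$ in the same component of $G-X$ are adjacent, by property 3. No component contains three of them, as they would form a path of length $2$. Thus each $Y\cap V(D_j)$ is a clique with at most two vertices.

If $Q$ and $Q'$ are distinct large members of a family that fits $D_j$, then both $U_Q$ and $U_{Q'}$ meet this clique. This is impossible, since the two sets are disjoint and no edge joins them. So Claim 13.1 still holds, and the rest of the proof of Theorem 13 applies unchanged. ∎

## 4 Minor and Topological Minor Containment

A *minor model* of $F$ in $G$ consists of pairwise disjoint, non-empty, connected sets $B_v\subseteq V(G)$, for $v\in V(F)$, with an edge between $B_u$ and $B_v$ whenever $uv\in E(F)$.

A *topological model* assigns distinct *branch vertices* to the vertices of $F$, and to each edge a path between the corresponding branch vertices. The paths are internally disjoint, and their interiors avoid all branch vertices.

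A model *fixes* a root $r$ if $r\in B_r$, or if $r$ is its own branch vertex, respectively. In this section, a rooted pair is positive if it has a model of the relevant kind that fixes every root.

**Lemma 14.** *Lemmas 10 and 11 hold for minor models and for topological models.*

*Proof.* We begin with Lemma 10. Take a model that fixes $R$, and let $Q$ be a component of $F-R$. Let $U_Q$ be the union of the sets $B_v$ with $v\in V(Q)$. In the topological case, let $U_Q$ consist of the branch vertices of $Q$ and the paths for its edges. The sets $U_Q$ are connected, are pairwise disjoint and avoid $R$, and $|U_Q|\ge|V(Q)|$. Assign $Q$ to the component $D$ of $G-R$ that contains $U_Q$.

We check that the family assigned to $D$ fits $D$. Edges between roots are realised directly in $G[R]$.

- In a minor model, $r$ is the only root in $B_r$. Hence $\{r\}\cup(B_r\cap V(D))$ is connected, and it contains every vertex of $B_r$ with a neighbour in $D$. We use it in place of $B_r$.
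- In a topological model, the path for an edge between $Q$ and a root has its interior in $D$. We keep it.

Conversely, models for the different components can be combined. For minor models we take the union of the sets that belong to each root. For topological models we realise edges between roots directly.

We now prove Lemma 11. Try every $R'$ with $R\subseteq R'\subseteq V(F)$ and $|R'|\le2c$. For each, try every model of $F[R']$ in $G$ that fixes $R$, where for minor models we allow only sets of size at most $2ct$. Every path of $G$ has fewer than $t$ vertices. So in both cases the model has bounded size, and there are polynomially many choices.

Delete the vertices of $X$ outside the chosen model. For a minor model, contract each set to a single vertex. For a topological model, delete the interior of each path and join its ends by an edge. Name the resulting copy of $R'$ after the corresponding vertices of $F$, and call the new graph $G'$.

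The graph $G'$ is a minor of $G$, so it is $P_t$-subgraph-free. Also, $G'-R'$ is an induced subgraph of $G-(R\cup X)$.

A model of $F$ in $G'$ that fixes $R'$ lifts to a model in $G$ that fixes $R$. For minor models we undo the contractions. In a topological model, an edge between two roots can represent only the corresponding edge of $F$. If that edge was added in the construction, we replace it by the chosen path.

It remains to show that a model of $F$ in $G$ that fixes $R$ survives for some choice.

- Given a minor model, let $R'$ consist of the vertices $v$ for which $B_v$ meets $R\cup X$. Then $|R'|\le c$. For each edge of $F[R']$, choose an edge of $G$ that realises it. In each $B_v$ with $v\in R'$, mark the vertices of $R\cup X$ and the ends of the chosen edges. At most $2c$ vertices of $B_v$ are marked. Joining them by paths inside $B_v$ gives a connected subset of size at most $2ct$. Choose these subsets as the model of $F[R']$.
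- Given a topological model, let $R'$ consist of the vertices whose branch vertex lies in $R\cup X$, together with the ends of the edges whose path has an interior vertex in $X$. Then $|R'|\le2c$. Choose the restriction of the model to $F[R']$.

In both cases, the deleted vertices of $X$ are not used by the given model. So it yields a model in $G'$ that fixes $R'$. ∎

*Proof of Theorem 2 for the two minor relations.* Lemma 12 and Theorem 13 use only Lemmas 9–11. By Lemma 14, they hold for both relations.

For hardness we use Lemma 7 and the graphs $F$ and $G$ of Theorem 8. Every subgraph is a topological minor, and every topological minor is a minor. By Claims 8.1 and 8.2, it suffices to obtain a good injection from a minor model of $F$ in $G$.

As $G$ is a forest, the number of edges leaving a connected set $B\subseteq V(G)$ is
$$2+\sum_{u\in B}(\deg u-2).$$
This is at most $2$ if $B$ contains no hub. Hence $B_v$ contains a hub of $G$ for every hub $v$ of $F$. By $(\star)$ it contains exactly one, which we call $\pi(v)$.

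If $v$ has weight $p$ and $\pi(v)$ has weight $p'$, then the formula gives $3p\le3p'+1$, so $p\le p'$. The model of each component of $F$ is connected. Therefore $\pi$ is good. ∎

## 5 Bipartite Exact Matching

*Proof of Theorem 6.* By Corollary 4 and Theorem 2, Subgraph Isomorphism on $7P_4$-subgraph-free graphs reduces to Bipartite Exact Matching. We give a reduction in the other direction.

Let $J$ be a bipartite graph with $m\geq1$ red and blue edges, and let $k$ be the target. We may assume that its sides are $\{u_1,\dots,u_n\}$ and $\{v_1,\dots,v_n\}$, that it has no isolated vertex, and that $0\le k\le n$. Let $N=m(2n+8)$.

Both graphs that we construct have six *anchors* and $m$ *centres*. A *connector* is a vertex of degree $2$ that is adjacent to one centre and one anchor.

The host $G$ has anchors $x_1,\dots,x_6$. For each edge $e=u_iv_j$ it has a centre $h_e$ with

- $i$ connectors to $x_1$ and $n+3-i$ connectors to $x_2$;
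- $j$ connectors to $x_3$ and $n+3-j$ connectors to $x_4$;
- one further connector, to $x_5$ if $e$ is red and to $x_6$ if $e$ is blue.

We attach leaves to each $x_s$ until it has degree $sN$. All other vertices have degree less than $N$.

The pattern $F$ has anchors $y_1,\dots,y_6$ and the following centres:

- for each $u_i$, one centre with $i$ connectors to $y_1$, with $n+3-i$ connectors to $y_2$, and with one *special* leaf;
- for each $v_j$, exactly $\deg_J(v_j)-1$ centres, each with $j$ connectors to $y_3$ and $n+3-j$ connectors to $y_4$.

We attach leaves to the anchors until $y_1,\dots,y_6$ have degrees $N$, $2N$, $3N$, $4N$, $5N-k$ and $6N-(n-k)$, respectively.

Deleting the six anchors from either graph leaves only stars and isolated vertices. So both graphs are $7P_4$-subgraph-free.

Suppose that $J$ has a perfect matching with exactly $k$ red edges. Map each $y_s$ to $x_s$. Map the centre of $u_i$ to $h_e$, where $e$ is the matching edge at $u_i$. Map the centres of $v_j$ to the centres of the non-matching edges at $v_j$. Map connectors to the corresponding connectors, and map each special leaf to the connector that leads to $x_5$ or $x_6$. The special leaves use $k$ neighbours of $x_5$ and $n-k$ neighbours of $x_6$. Exactly enough neighbours of each $x_s$ remain for the leaves at $y_s$.

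Conversely, take an embedding of $F$ in $G$. The degrees force $y_6$ to be mapped to $x_6$, then $y_5$ to $x_5$, and so on down to $y_1$. The centres are the only other vertices of degree at least $3$. So the $m$ centres of $F$ are mapped onto the $m$ centres of $G$, and connectors to $y_s$ are mapped to connectors to $x_s$.

If the centre of $u_i$ is mapped to $h_e$ with $e=u_{i'}v_{j'}$, then $i\le i'$ and $n+3-i\le n+3-i'$. Hence $i=i'$. In the same way, the centres of $v_j$ are mapped to centres of edges at $v_j$, and they leave exactly one of these unused. So the edges used by the centres of $u_1,\dots,u_n$ form a perfect matching.

Each special leaf is mapped to a neighbour of some $x_s$, and this vertex is not the image of a neighbour of $y_s$. There is no such vertex for $s\le4$. There are $k$ of them for $s=5$ and $n-k$ for $s=6$. Thus the matching has at most $k$ red edges and at most $n-k$ blue edges. It therefore has exactly $k$ red edges. ∎

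## 6 Conclusions

We classified four containment problems on all monotone classes, and in doing so settled the cases $P_5$ and $2P_5$ of Subgraph Isomorphism. Apart from long paths, the only source of NP-hardness is an unbounded supply of disjoint "H"-graphs with many leaves. Some questions remain.

First, for which classes on the tractable side is Subgraph Isomorphism equivalent to Bipartite Exact Matching? In particular, what is the least $k$ for which Theorem 6 holds with $kP_4$? Second, the exponent of our running time depends on the class. Can it be made an absolute constant? Third, does the boundary stay the same for Maximum Common Subgraph, and for Induced Minor Containment does it agree with Theorem 3?

Finally, our NP-hardness reductions use disconnected graphs. It would be interesting to classify the four problems on monotone classes when pattern and host must both be connected.

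## Appendix A: Two Standard Reductions

**The restricted form of Satisfiability.** We follow Tovey [13]. Start from a 3-CNF formula and write each clause twice, so that every variable occurs at least twice. Replace the $r$ occurrences of a variable by new variables $z_1,\dots,z_r$. Add the clauses $\neg z_a\vee z_{a+1}$ for $a=1,\dots,r$, with indices taken modulo $r$. These clauses force $z_1,\dots,z_r$ to be equal. Each new variable now occurs in three different clauses, and with both signs. Finally, negate throughout each variable that has two negative occurrences.

**Proof of Lemma 7.** The class contains all linear forests. Let $a_1,\dots,a_s\ge2$, $B\geq 2$ and $m$ be given in unary. It is NP-complete to decide if the $a_i$ can be split into $m$ groups, each of sum at most $B$, since this includes 3-Partition [5].

Let $F$ be the disjoint union of $P_{a_1},\dots,P_{a_s}$, and let $G=mP_B$. A valid splitting gives an embedding of $F$ in $G$. Conversely, in a minor model each $P_{a_i}$ uses at least $a_i$ vertices of a single component of $G$, which gives a valid splitting. This proves the lemma for the three non-induced problems.

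For the induced problem, use the paths $P_{a_i-1}$ and the host $mP_{B-1}$. A non-empty group of $q$ such paths has an induced copy in $P_{B-1}$ if and only if $\sum(a_i-1)+(q-1)\le B-1$. This is equivalent to $\sum a_i\le B$. ∎

## Appendix B: The Proofs of Corollaries 4 and 5

A longest path in $\mathbb H_\ell(k,k)$ has $\ell+3$ vertices.

**Proof of Corollary 4.** If $H$ is not a linear forest, then every path is $H$-subgraph-free. Otherwise the class omits some path. Let $p$ be the number of vertices of a largest component of $H$. Then $H$ is a subgraph of $k\mathbb H_\ell(k,k)$ for some $k$ if and only if $p\le\ell+3$. So the class is $\ell$-rich if and only if $p\ge\ell+4$. Now apply Theorems 2 and 3. ∎

**Proof of Corollary 5.** For $k\ge2$, the graph $k\mathbb H_\ell(k,k)$ contains $\mathbb H_i$ if and only if $i=\ell$. It contains $P_t$ if and only if $t\le\ell+3$. So the class is $\ell$-rich if and only if $\ell\le t-4$ and $\ell\notin I$. Now apply Theorem 2. ∎
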